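\documentclass[thm-restate,cleveref]{lipics-v2021}
\usepackage{amsmath,amsfonts,booktabs}
\hideLIPIcs
\nolinenumbers
\newtheorem*{hypothesis}{Hypothesis}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fd}{\operatorname{FD}}
\newcommand{\fdd}{\operatorname{FDD}}
\newcommand{\tO}{\widetilde O}
\newcommand{\Solve}{\textbf{Solve}}

\title{Breaking the Free-Space Bound for the Fréchet Distance of Realistic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Algorithms for the Fréchet distance of realistic curves explore the free space and pay for its size. This size is $\tO(cn)$ for $c$-packed curves. For $\lambda$-low-density curves in $\bR^d$ it is $\tO(M^2)$, where $M=\lambda^{1/d}n^{1-1/d}$. For approximation ratios close to $1$, both bounds are conditionally optimal.

We show that both can be beaten by a polynomial factor at ratio $3+\eps$. We approximate the continuous and the discrete Fréchet distance within $3+\eps$ in expected time $\tO(c^{2/3}n)$ for $c$-packed curves, and in expected time $\tO(M^{5/3})$ for $\lambda$-low-density curves in dimension $d\ge3$. For constant density in $\bR^3$, the time drops from $n^{4/3}$ to $n^{10/9}$. Setting $c$ or $\lambda$ to $n$ recovers the best known exponent at this ratio for arbitrary curves. Under the Orthogonal Vector Hypothesis, no such saving exists for low-density curves at any ratio below $3$. We also show that for map matching no such saving exists at any constant ratio, even in undirected graphs.
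\end{abstract}

\section{Introduction}

The Fréchet distance of two curves is the smallest $\Delta$ for which both can be traversed from start to end, without going back, while staying within distance $\Delta$ of each other. It is a standard measure for comparing trajectories.

\subparagraph{Computing the Fréchet distance.}
For curves with $n$ vertices, the classical algorithms take roughly quadratic time~\cite{AG,EM}. Under the Orthogonal Vector Hypothesis (OVH), no ratio below $3$ is achievable in strongly subquadratic time, even on the line~\cite{Bri,BOS}. Above this ratio there has been rapid progress. Cheng, Huang and Zhang~\cite{CHZ} obtained ratio $7+\eps$ in strongly subquadratic time, and Liu and Wang~\cite{LW} obtained $5+\eps$. Van der Horst and Ophelders~\cite{HO} reached $3+\eps$ in time $\tO(n^{5/3})$. With larger constant ratios, Katz~\cite{Katz} reaches time $n^{3/2+\delta}$ for the discrete distance. Huang, Wang and Zhang~\cite{HWZ} reach $n^{1+\delta}$, with a ratio that is doubly exponential in $\tO(1/\delta)$.

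\subparagraph{Realistic curves.}
An older line of work restricts the input. Driemel, Har-Peled and Wenk~\cite{DHW} simplify both curves and show that only few cells of the free-space diagram remain relevant. For $c$-packed curves this gives a $(1+\eps)$-approximation in time $\tO(cn)$; see~\cite{BK,BDHR} for refinements. At ratio $1.001$, the dependence on $c$ cannot be improved polynomially~\cite{Bri}. Conradi, van der Hoog, Uldahl and Rotenberg~\cite{CHUR} settled the more general class of $\lambda$-low-density curves. In terms of
\[
M:=\lambda^{1/d}n^{1-1/d},
\]
they give $(1+\eps)$-approximations in time $\tO(M^2)$ for the Fréchet distance and for map matching. They also prove matching lower bounds for $d\ge3$.

\subparagraph{Problem statement.}
These two lines of work save time for different reasons. Realism makes the free space sparse, while the triangle inequality lets one part of the free space stand in for another. So far one had to choose between them: the best known time at ratio $3+\eps$ was $\min\{cn,n^{5/3}\}$ for $c$-packed curves and $\min\{M^2,n^{5/3}\}$ for low-density curves. We ask:
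\emph{Can the Fréchet distance of realistic curves be approximated in polynomially less time than the size of their free space, and from which ratio on?}

\subparagraph{Contribution.}
It can, and for low-density curves the threshold is exactly $3$. Table~\ref{tab} lists our results.

\begin{theorem}\label{thm:main}
Fix a dimension $d\ge2$ and an $\ell_p$ norm, and let $0<\eps\le1$. A Las Vegas algorithm computes a $(3+\eps)$-approximation of the continuous or discrete Fréchet distance of two curves with $n$ vertices in expected time
\begin{enumerate}
\item $\tO(c^{2/3}n)$, if both are $c$-packed;
\item $\tO(\lambda^{2/3}n)$, if both are $\lambda$-low-density and $d=2$;
\item $\tO(M^{5/3})$, if both are $\lambda$-low-density and $d\ge3$.
\end{enumerate}
\end{theorem}

Here $\tO$ hides factors polynomial in $1/\eps$ and in $\log(n\Phi)$, where $\Phi$ is the ratio between the longest and the shortest nonzero input edge.

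(1) The algorithm. Theorem~\ref{thm:main} rests on one decision procedure that makes no realism assumption (Section~\ref{sec:upper}). If $F$ counts the close vertex--edge pairs, in a sense made precise there, it takes time $\tO(n^{1/3}F^{2/3})$ where exploring the free space takes $\tO(F)$. A weighted version handles uneven densities, which the third bound needs.

(2) Lower bounds. Under OVH, time $M^{2-o(1)}$ is necessary at every ratio below $3$. An exponent below $5/3$ at ratio $3+\eps$ would give a faster algorithm for curves with no density assumption (Section~\ref{sec:lower}).

(3) Map matching. Here the bound $M^2$ survives at \emph{every} constant ratio (Appendix~\ref{app:map}). The lower bound of~\cite{CHUR} covers ratio $1+\eps$, and needs directed graphs or a ban on U-turns.

We do not improve the running time for arbitrary curves, and we do not prove that our exponents are optimal. If a very large constant ratio suffices and $c$ or $M^{5/3}/n$ is polynomially large, the algorithm of~\cite{HWZ} is faster than ours.

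\begin{table}[h]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Input} & \textbf{Ratio} & \textbf{Running time} & \textbf{Ref.}\\
\midrule
arbitrary curves & $3+\eps$ & $\tO(n^{5/3})$ & \cite{HO}\\
 & $O_\delta(1)$ & $O(n^{1+\delta})$ & \cite{HWZ}\\
\midrule
$c$-packed & $1+\eps$ & $\tO(cn)$ & \cite{DHW}\\
 & $3+\eps$ & $\tO(c^{2/3}n)$ & Thm.~\ref{thm:main}\\
\midrule
$\lambda$-low-density & $1+\eps$ & $\tO(M^2)$ & \cite{CHUR}\\
\quad $d=2$ & $3+\eps$ & $\tO(\lambda^{2/3}n)$ & Thm.~\ref{thm:main}\\
\quad $d\ge3$ & $3+\eps$ & $\tO(M^{5/3})$ & Thm.~\ref{thm:main}\\
\quad $d\ge3$ & $3-\eps$ & $\nexists\,O(M^{2-\delta})$ & \cite{CHUR}, Cor.~\ref{cor:lower}\\
\midrule
$\lambda$-low-density map matching & $1+\eps$ & $\tO(M^2)$ & \cite{CHUR}\\
\quad $d\ge3$ & any constant & $\nexists\,O(M^{2-\delta})$ & Thm.~\ref{thm:map}\\
\bottomrule
\end{tabular}
\caption{Known and new bounds. The lower bounds assume OVH and hold for all $\delta>0$.}
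\label{tab}
\end{table}

\subparagraph{Technique and earlier ideas.}
We cut the curves into pieces. A piece with many matches on the other curve is replaced by a sampled match, its \emph{surrogate}, for which reachability is precomputed. A piece with few matches shows where a traversal can be. This dichotomy comes from edit distance~\cite{CDGKS}, where it has also been applied hierarchically~\cite{GRS}. It was brought to the Fréchet distance in~\cite{CHZ}. As in~\cite{HWZ}, we treat the two input sides of a rectangle separately.

The algorithms of~\cite{Katz,HWZ} look for surrogates inside windows of consecutive vertices. On a realistic curve, the vertices near a given point may lie in as many different windows, and then nothing is shared. Our recursion uses no such windows. It subdivides a rectangle only after a path has crossed a rarely matched piece, and it charges all work to close pairs and to weights.

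\section{Preliminaries}

We write $\fd$ and $\fdd$ for the continuous and the discrete Fréchet distance. Both satisfy the triangle inequality. A curve is \emph{$c$-packed} if its length inside any ball of radius $r$ is at most $cr$. A set of edges is \emph{$\lambda$-low-density} if no ball of radius $r$ meets more than $\lambda$ edges of length at least $r$. We may assume $1\le c,\lambda\le O(n)$. Constants may depend on $d$. We use the real RAM with the floor function.

The next bound is from~\cite{CHUR}; we include its short proof.

\begin{lemma}\label{lem:length}
Let a ball of constant radius meet $m$ edges of length at most $1$ from a $\lambda$-low-density set. The total length of the set inside the ball is $O(\lambda+\lambda^{1/d}m^{1-1/d})$.
\end{lemma}
\begin{proof}
Edges longer than $1$ contribute $O(\lambda)$. The ball meets $O(\lambda2^{jd})$ edges with length in $(2^{-j-1},2^{-j}]$. For any $J\ge0$, the total is therefore $O(\lambda2^{J(d-1)}+m2^{-J})$. Take $2^{Jd}=\Theta(\max\{1,m/\lambda\})$.
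\end{proof}

\subparagraph{Planar reachability.}
We use Thorup's reachability labels.

\begin{theorem}[Thorup~\cite{Thorup}]\label{thm:thorup}
For a planar digraph with $N$ vertices, one can compute in $\tO(N)$ time a family of directed paths and, for each vertex $v$, two lists $\mathrm{Out}(v)$ and $\mathrm{In}(v)$ of $O(\log N)$ pairs (path, position), with the following property. A vertex $v$ reaches $v'$ if and only if $(\Pi,i)\in\mathrm{Out}(v)$ and $(\Pi,j)\in\mathrm{In}(v')$ for some path $\Pi$ and some $i\le j$.
\end{theorem}

Given vertex sets $S$ and $T$, we can thus find the vertices of $T$ reachable from $S$ in time $\tO(|S|+|T|)$. We take the smallest position that $S$ reaches on each path, and then scan the lists of $T$.

\subparagraph{Lower bounds and OVH.}
\begin{hypothesis}[OVH]
For each $\delta>0$ there is a constant $\omega$ such that no $O(N^{2-\delta})$-time algorithm decides whether two sets of $N$ vectors in $\{0,1\}^{\omega\log N}$ contain an orthogonal pair.
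\end{hypothesis}
Under OVH, no $O(N^{2-\delta})$-time algorithm distinguishes $\fd(X,Y)\le1$ from $\fd(X,Y)\ge3$ for $N$-vertex curves in a fixed interval of the line~\cite{BOS}.

\section{Lower bound for $\lambda$-low-density curves}\label{sec:lower}

The Euclidean construction of~\cite{CHUR} is stated for ratio $2$. We restate it for all ratios, since it explains both the ratio and the exponent in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:lift}
Fix $d\ge3$ and constants $R,K\ge1$. Given $N$-vertex curves $X,Y$ in $[-R,R]$ and $1\le\lambda\le N$, one can construct in $O(N^{3/2})$ time a number $Z$ and two $O(\lambda)$-low-density curves $P,Q$ in $\bR^d$ with $M=O(N)$, such that
\[
Z\cdot\fd(X,Y)\le\fd(P,Q)\le\fdd(P,Q)\le Z\cdot(\fd(X,Y)+1/K).
\]
\end{lemma}
\begin{proof}
Let $L=\lceil(N/\lambda)^{1/(d-1)}\rceil$ and $Z=K(dL+1)$. Walking back and forth along a Hamiltonian path of the grid $\{0,\dots,L\}^{d-1}$ gives a walk $g_1,\dots,g_N$ that visits each point $O(\lambda)$ times. For each edge $x_ix_{i+1}$ of $X$, the curve $P$ moves from $(g_i,Zx_i)$ to $(g_i,Zx_{i+1})$ and then to $(g_{i+1},Zx_{i+1})$. We split each of these segments evenly into edges of length at most $1$. We obtain $Q$ from $Y$ in the same way.

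A ball of radius $r\le1$ meets $O(\lambda)$ segments, and $O(1)$ edges of length at least $r$ on each. There are $n=O(NL)$ vertices, so $M^d=\lambda n^{d-1}=O(N^d)$. The last coordinates of $P$ and $Q$ trace $ZX$ and $ZY$. The other coordinates add at most $dL$ to any distance. Finally, $\fdd$ exceeds $\fd$ by at most the longest edge length~\cite{EM}.
\end{proof}

\begin{corollary}\label{cor:lower}
Let $d\ge3$ and $\eps,\delta>0$. Under OVH, no $(3-\eps)$-approximation for $\lambda$-low-density curves runs in time $O(M^{2-\delta})$, even for constant $\lambda$. A $(3+\eps)$-approximation in time $\tO(M^\beta)$, with $\beta\ge3/2$, distinguishes $\fd(X,Y)\le1$ from $\fd(X,Y)>3+2\eps$ in time $\tO(N^\beta)$ for all curves $X,Y$ in a fixed interval.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:lift} with $K$ large in terms of $1/\eps$.
\end{proof}

We know of no algorithm for the latter task with $\beta<5/3$.

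\section{An improved upper bound}\label{sec:upper}

Fix $\Delta>0$. We construct a \emph{decider} that answers \textsc{Yes} if the distance is at most $\Delta$, and \textsc{No} if it exceeds $(3+\eps)\Delta$. Put $\eta=\eps/30$, and scale space so that $\Delta=1-4\eta$.

\subsection{Portals and contacts}

We first simplify each curve as in~\cite{DHW}. We keep its first vertex, then repeatedly the first vertex at distance at least $\eta$ from the one kept before, and finally its last vertex. This moves the curve by at most $\eta$ in both $\fd$ and $\fdd$. We call the kept vertices \emph{marks}. From now on, an \emph{edge} joins two consecutive marks, and the original edges are \emph{input edges}. All edges except the last of each curve have length at least $\eta$. Each edge replaces a subcurve of the input that is at least as long and stays within $\eta$ of it.

For the continuous distance, we split every edge $f$ into $\max\{1,\lceil|f|/\eta\rceil\}$ equal steps, without storing them. For the discrete distance, each edge is one step. Let $P$ and $Q$ be the two resulting point sequences. If the input distance is at most $\Delta$, then $\fdd(P,Q)\le1$. If $\fdd(P,Q)\le3+6\eta$, then the input distance is at most $3+8\eta\le(3+\eps)\Delta$. It suffices to separate these two cases.

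A lattice point $(x,y)$ stands for the pair $P[x],Q[y]$. A \emph{$t$-path} is a lattice path with steps $(1,0)$, $(0,1)$ and $(1,1)$ on which all pairs have distance at most $t$. So a $t$-path from $(x',y')$ to $(x,y)$ exists if and only if $\fdd(P[x',x],Q[y',y])\le t$.

Marks of $P$ define vertical lines and marks of $Q$ define horizontal lines. They bound \emph{cells}, one for each pair of edges. A \emph{$t$-portal} is a lattice point on one of these lines whose pair has distance at most $t$. The \emph{portal graph} $G_t(P,Q)$ has the $t$-portals as vertices. It has an arc from one portal to another if both lie on a common cell and the first is coordinatewise at most the second.

\begin{lemma}\label{lem:portal}
Let $t\le3$.
\begin{enumerate}
\item Each cell has $O(1/\eta)$ portals, and they can be found in $\tO(1)$ time.
\item A $t$-path between two portals, inside a rectangle of cells, yields a path of $G_t$ between them inside that rectangle.
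\item Draw the arcs as segments and add their crossings as vertices. Every directed path between two portals in this plane graph yields a $(t+2\eta)$-path between them.
\end{enumerate}
All three claims remain true if further points of the sequences are declared to be marks.
\end{lemma}
\begin{proof}
An edge with more than one step has steps of length at least $\eta/2$, which gives~(1). For~(2), a lattice path cannot cross a line without visiting it. So two portals that it visits consecutively lie on a common cell.

For the discrete distance, cells are unit squares and arcs are single steps, so~(3) is immediate. For the continuous distance, interpolate both sequences linearly. Inside a cell, the pairs at distance at most $t$ form a convex set. So the directed path is a monotone curve of such pairs. Rounding both coordinates down gives a lattice path, and moves the point on each curve by at most $\eta$.
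\end{proof}

The \emph{size} $\ell(f)$ of an edge is the smallest power of two that is at least $\max\{8,|f|\}$. An edge is \emph{short} if its size is $8$, and \emph{long} otherwise. A long edge differs in length by at most $\eta$ from the last input edge it replaces. Hence only $O(1+\log\Phi)$ sizes occur.

We register each edge $f$ in the $O(1)$ cubes of the grid of side $\ell(f)$ that lie within distance $4$ of it. A mark $v$ is \emph{in contact} with $f$ if it lies in one of these cubes. Here $v$ and $f$ may belong to either curve. Distance at most $4$ implies contact, and contact implies distance $O(\ell(f))$. Let $r(v)$ be the number of contacts of $v$; we can list them in time $\tO(r(v))$. Put
\[
F:=\sum_v r(v),
\]
and write $r(e)$ for the number of contacts of the last mark of the edge $e$. Two edges are \emph{partners} if an endpoint of one is in contact with the other. There are $O(F)$ partner pairs, and the two edges of any cell with a portal are partners.

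\begin{theorem}\label{thm:decider}
Let $D\ge1$. Suppose that each edge $e$ is either declared \emph{light} or given a number $u(e)$ with $D\le u(e)\le n^{O(1)}$. Let the \emph{weight} $w(f)$ be the maximum of $1$ and of $u(e)$ over the non-light partners $e$ of $f$. Let $F_0$ be the number of partner pairs with at least one light member. There is a decider that never errs and has expected running time
\[
\tO\Bigl(\frac FD+F_0+\sum_f w(f)+\sum_{e\text{ not light}}\frac{D\,r(e)}{u(e)}\Bigr).
\]
\end{theorem}

\begin{corollary}\label{cor:F}
There is a decider with expected running time $\tO(n^{1/3}F^{2/3})$.
\end{corollary}
\begin{proof}
Compute $F$ from the numbers of registered edges. Take $D=\lceil(F/n)^{1/3}\rceil$, no light edges, and $u\equiv D^2$. The bound becomes $\tO(F/D+nD^2)$.
\end{proof}

We now prove Theorem~\ref{thm:decider}. The weights can be computed in $\tO(n)$ time. For each cube we store the maximum of $u$ over the edges registered in it, and over the edges with an endpoint in it.

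\subsection{Pieces, intervals and surrogates}

\subparagraph{Pieces.}
On each curve, start a counter at a uniformly random value in $[0,1)$ and add $D/u(e)$ for each non-light edge $e$ in order. Cut the curve at the end of every edge at which the integer part of the counter increases. The resulting subcurves are the \emph{pieces}. Their endpoints are \emph{cut marks}, and the lines of cut marks are \emph{cut lines}. Let $B$ be the sum of $r(v)$ over all cut marks. We cut after $e$ with probability $D/u(e)$, so
\begin{equation}\label{eq:B}
\mathbb E[B]\le O(n)+\sum_{e\text{ not light}}D\,r(e)/u(e).
\end{equation}
In $\tO(B)$ time we list the $1$-portals on each cut line in sorted order.

Call a partner pair \emph{paid} if neither member is light. The weight of a set of edges is the sum of their weights.

\begin{lemma}\label{lem:paid}
Two pieces $a$ and $b$ have at most $\frac2D\min\{w(a),w(b)\}$ paid pairs.
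\end{lemma}
\begin{proof}
Every partner of a non-light edge $e$ of $b$ has weight at least $u(e)$. So $e$ has at most $w(a)/u(e)$ partners in $a$. By construction, the values $1/u(e)$ sum to at most $2/D$ over $b$. This gives the bound $2w(a)/D$, and the other is symmetric.
\end{proof}

\subparagraph{Intervals.}
Let $W$ be the smallest power of two above the total weight of both curves. For each $H\in\{W,W/2,\dots,1\}$ we group the pieces of each curve into \emph{$H$-intervals}. A piece goes to the interval with number $\lfloor s/H\rfloor$, where $s$ is the total weight of the pieces before it. We use four facts.
\begin{itemize}
\item Each curve has at most $W/H$ $H$-intervals.
\item An $H$-interval consists of one or two $(H/2)$-intervals.
\item An $H$-interval without its last piece has weight less than $H$.
\item A $1$-interval is a single piece.
\end{itemize}

\subparagraph{Dense and sparse pieces.}
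For every $H$, select each $H$-interval independently with probability $\min\{1,20\ln(n)/D\}$. An edge is \emph{sampled} if it lies in a selected interval, which has probability $\tO(1/D)$.

From here on we describe the pieces of $Q$. Those of $P$ are handled in the same way, with the curves exchanged. A \emph{crossing} of a piece $b=Q[y_0,y_1]$ is a path of $G_1(P,Q)$ from the line $y_0$ to the line $y_1$. The piece is \emph{dense} if it has a crossing that uses only cells whose edge of $P$ is sampled. Otherwise it is \emph{sparse}. We say that $b$ is \emph{crossed over} an interval $I$ of $P$ if it has a crossing inside $I\times b$.

\begin{lemma}\label{lem:sparse}
With probability $1-O(n^{-10})$, for every $H$, every sparse piece is crossed over fewer than $D$ of the $H$-intervals.
\end{lemma}
\begin{proof}
Fix the pieces. The intervals over which $b$ is crossed do not depend on the selection. If there are at least $D$ of them for some $H$, then one is selected with probability at least $1-n^{-20}$, and $b$ is dense. Take a union bound over $b$ and $H$.
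\end{proof}

We classify $b$ by a graph search that starts at the $1$-portals on the line $y_0$ and uses only cells with a sampled edge of $P$. In expectation, $\tO(F/D)$ partner pairs contain a sampled edge. So all searches together take expected time $\tO(B+F/D)$.

\subparagraph{Surrogates.}
For a dense piece $b$ we store the crossing found, from $(z_0,y_0)$ to $(z_1,y_1)$. The subcurve $P[z_0,z_1]$ is the \emph{surrogate} of $b$. It lies on sampled edges. For an integer $y\in[y_0,y_1]$, take a point of the drawn crossing at height $y$, and let $z(y)$ be its first coordinate rounded down. For $y=y_1$ we take the endpoint, so $z(y_1)=z_1$. Binary search finds $z(y)$ in $\tO(1)$ time. Rounding the crossing up to that point, as in Lemma~\ref{lem:portal}, gives
\begin{equation}\label{eq:sur}
\fdd(Q[y_0,y],P[z_0,z(y)])\le1+2\eta .
\end{equation}

All surrogates share one data structure. Let $\tau=2+2\eta$. Consider $G_\tau(P,P)$, where on the vertical copy of $P$ we add the endpoints of all surrogates as marks. Keep only the cells whose vertical coordinate lies on a sampled edge. Starting from the portals on the lines $z_0$ of all surrogates, we explore the reachable part of this graph. We draw it as in Lemma~\ref{lem:portal}(3) and apply Theorem~\ref{thm:thorup}. We call the result the \emph{table} of $P$.

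\begin{lemma}\label{lem:table}
The table can be built in expected time $\tO(B+F/D)$.
\end{lemma}
\begin{proof}
Each added mark is within distance $1$ of a cut mark $v$ of $Q$, and each $v$ is used at most twice. Since $\tau+1\le4$, the portals on the added line lie on edges in contact with $v$. So these lines have $\tO(B)$ portals, and we can list them in that time.

Every other portal comes from a contact $(v,f)$ in which $f$ is sampled or $v$ is an endpoint of a sampled edge. There are $\tO(F/D)$ such contacts in expectation, with $O(1/\eta)$ portals each. Every portal lies on $O(1)$ cells, and the drawing of a cell has size $\eta^{-O(1)}$.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $b=Q[y_0,y_1]$ be dense, and let $S$ be a set of $1$-portals on the line $y_0$. Let $T$ be a set of $1$-portals, each on the line $y_1$ or on a vertical line between heights $y_0$ and $y_1$. In time $\tO(|S|+|T|)$ we can compute $T'\subseteq T$ with the following properties. It contains every portal of $T$ that a $1$-path reaches from $S$. Every portal of $T'$ is reached from $S$ by a $(3+6\eta)$-path.
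\end{lemma}
\begin{proof}
Map $(x',y_0)\in S$ to $(x',z_0)$, and $(x,y)\in T$ to $(x,z(y))$. Each image lies on a line of the table. Let $T'$ consist of the portals whose image is a vertex of the table reachable from an image of $S$.

Suppose that $\fdd(P[x',x],Q[y_0,y])\le1$. By~\eqref{eq:sur}, $\fdd(P[x',x],P[z_0,z(y)])\le\tau$. The corresponding $\tau$-path lies in the cells that we kept. By Lemma~\ref{lem:portal}(2), we have $(x,y)\in T'$.

Conversely, let $(x,y)\in T'$. Lemma~\ref{lem:portal}(3) gives some $(x',y_0)\in S$ with $\fdd(P[x',x],P[z_0,z(y)])\le\tau+2\eta$. Adding~\eqref{eq:sur} gives $\fdd(P[x',x],Q[y_0,y])\le3+6\eta$.
\end{proof}

\subsection{Algorithm}

A \emph{box of level $H$} is a closed rectangle $I\times J$, where $I$ and $J$ are $H$-intervals of $P$ and $Q$. Its sides lie on cut lines. The procedure $\Solve$ receives a box and a set $S$ of $1$-portals on its bottom and left sides. It returns a set of $1$-portals on its top and right sides, such that:
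\begin{description}
\item[(C)] every portal on these sides that a $1$-path reaches from $S$ is returned;
\item[(S)] every returned portal is reached from $S$ by a $(3+6\eta)$-path.
\end{description}
If $S$ is empty, it returns the empty set. If $H=1$, it searches $G_1$ inside the box. Otherwise it runs two sweeps.

\subparagraph{The bottom sweep.}
The \emph{current set} starts as the part of $S$ on the bottom side. We visit the pieces $b$ of $J$ in order, and stop when the current set is empty.
\begin{enumerate}
\item If $b$ is dense, apply Lemma~\ref{lem:dense} to the current set. Let $T$ consist of the $1$-portals on the top and right sides of $I\times b$. Report the portals of $T'$ on the right side. Those on the top side become the current set.
\item If $b$ is sparse, search $G_1$ inside $I\times b$ from the current set. If the search reaches the top side of $I\times b$, declare the box \emph{heavy}. Otherwise report the portals reached on the right side. In both cases, end the sweep.
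\end{enumerate}
If the sweep passes all pieces of $J$, it also reports the final current set.

The \emph{left sweep} is symmetric. It starts from the part of $S$ on the left side, visits the pieces of $I$, and uses the table of $Q$.

\subparagraph{Recursion.}
If neither sweep declares the box heavy, we return all reported portals. Otherwise we discard them and split the box into its at most four \emph{children} of level $H/2$. We call $\Solve$ on each, with the bottom-left child first and the top-right child last. A child receives those portals of $S$ and of earlier outputs that lie on its bottom or left side. We return the outputs that lie on the top or right side of the box.

The decider answers \textsc{No} if the first points of the curves are more than $1$ apart. Otherwise it calls $\Solve$ on the box of level $W$, with $S$ containing only its bottom-left corner. It answers \textsc{Yes} exactly when the top-right corner is returned.

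\begin{lemma}\label{lem:correct}
$\Solve$ satisfies (C) and (S), for every outcome of the random choices.
\end{lemma}
\begin{proof}
Property (S) follows by concatenating the paths given by Lemmas~\ref{lem:portal}(3) and~\ref{lem:dense}. We prove (C) by induction on the level. For $H=1$ it is Lemma~\ref{lem:portal}(2).

Suppose that the box is not heavy. Consider a $1$-path from $S$ to the top or right side, and assume by symmetry that it starts on the bottom side. As long as the path crosses dense pieces, Lemma~\ref{lem:dense} keeps its portals on the successive cut lines in the current set. If it ends within these pieces, its endpoint is reported. Otherwise it enters the first sparse piece of $J$ at a portal of the current set. It cannot reach the upper line of that piece, since the box would be heavy. So it ends on the right side within that piece, and the search finds its endpoint.

Suppose that the box is heavy. Cut the path where it passes from one child to another. Each such point is a $1$-portal on the top or right side of the first child, and on the bottom or left side of the second. Apply the induction hypothesis to the children in order.
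\end{proof}

\subsection{Analysis of the algorithm}

Call each search of $G_1$ inside $\Solve$ an \emph{exact step}. A call of $\Solve$ makes at most two. An exact step runs inside a rectangle formed by one piece and one interval. Up to $\tO(1)$ factors, its cost is the size of its start set plus the number of partner pairs in that rectangle.

\begin{lemma}\label{lem:time}
On the event of Lemma~\ref{lem:sparse}, all calls of $\Solve$ together take time $\tO(B+F_0+W)$.
\end{lemma}
\begin{proof}
There are $O(\log n)$ levels, and the boxes of one level have disjoint interiors. So at one level, each portal on a cut line is handled $O(1)$ times. The sorted lists give the sets $T$ by binary search. Every call with nonempty input, and every step of a sweep, handles at least one portal. Hence everything except the partner pairs of exact steps costs $\tO(B)$ per level. Unpaid pairs cost $\tO(F_0)$ per level.

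It remains to count the paid pairs. By Lemma~\ref{lem:paid}, the root call meets $O(W/D)$ of them. Every other call is on a child of a heavy box $I\times J$ of some level $H$. Let $b$ be a piece of $J$. The pieces of $I$ other than the last have total weight less than $H$. By Lemma~\ref{lem:paid}, the number of paid pairs in $I\times b$ is at most
\[
\frac2D\sum_{a\subseteq I}\min\{w(a),w(b)\}\le\frac2D\bigl(H+\min\{w(I),w(J)\}\bigr).
\]
The same bound holds for a piece of $I$ against $J$. So it bounds each of the at most eight exact steps in the children of $I\times J$.

If the bottom sweep declared $I\times J$ heavy, then the first sparse piece of $J$ is crossed over $I$. This piece depends only on $J$. By Lemma~\ref{lem:sparse}, each $J$ has fewer than $D$ such boxes. Their children therefore meet $O(H+w(J))$ paid pairs in total. Summing over the at most $W/H$ intervals $J$ gives $O(W)$. Boxes declared heavy by the left sweep are charged to $I$ in the same way.
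\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decider}]
The decider is correct by Lemma~\ref{lem:correct}. Preprocessing takes expected time $\tO(n+B+F/D)$, and $n\le O(W)=O(\sum_f w(f))$. Now combine Lemma~\ref{lem:time} with~\eqref{eq:B}. If the event of Lemma~\ref{lem:sparse} fails, the time is still $\tO(n^2)$, which adds a negligible amount to the expectation.
\end{proof}

\section{Application to realistic curves}

Packedness and low density are invariant under scaling, so the following bounds hold for every $\Delta$.

\begin{lemma}\label{lem:packed}
For $c$-packed curves, $F=\tO(cn)$.
\end{lemma}
\begin{proof}
Consider the edges of size $\ell$ in contact with a mark $v$. They replace disjoint subcurves of the input, all within distance $O(\ell)$ of $v$. Apart from the two last edges, each has length $\Omega(\eta\ell)$. By packedness there are $O(c/\eta)$ of them. Sum over the sizes.
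\end{proof}

Now let both curves be $\lambda$-low-density. A long edge of size $\ell$ lies within $\eta$ of the last input edge it replaces, and that input edge has length at least $\ell/2-\eta$. Hence:
\begin{equation}\label{eq:long}
\text{for each $\ell>8$, a ball of radius $O(\ell)$ meets $O(\lambda)$ edges of size $\ell$.}
\end{equation}
In particular, each mark is in contact with $\tO(\lambda)$ long edges. Likewise, a ball of constant radius contains $\tO(\lambda)$ endpoints of long edges.

For a cube $\sigma$ of the unit grid, let $\nu(\sigma)$ count the short edges within distance $K$ of $\sigma$. We choose the constant $K$ so large that this includes all short edges in contact with a mark in $\sigma$. It should also include all short partners of short edges with an endpoint in $\sigma$. For a mark $v$ in $\sigma$, put $\nu(v)=\nu(\sigma)$. Then
\begin{equation}\label{eq:nu}
r(v)=\tO(\lambda+\nu(v))\qquad\text{and}\qquad\sum_\sigma\nu(\sigma)=O(n).
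\end{equation}

\begin{lemma}\label{lem:moments}
Let $\alpha\in\{3/2,2\}$ satisfy $\alpha(1-1/d)\ge1$. Then each of
\[
\lambda^{\alpha-1}n,\qquad\sum_\sigma\nu(\sigma)^\alpha,\qquad\sum_v(\lambda+\nu(v))^{\alpha-1}
\]
is $\tO(M^\alpha)$.
\end{lemma}
\begin{proof}
For the first, $M^\alpha/(\lambda^{\alpha-1}n)=(n/\lambda)^{\alpha(1-1/d)-1}=\Omega(1)$.

For the second, enlarge each cube $\sigma$ to a ball of a suitable constant radius. Let $m_\sigma$ count the input edges of length at most $1$ that meet this ball, so $\sum_\sigma m_\sigma=O(n)$. All but two of the edges counted by $\nu(\sigma)$ replace disjoint subcurves of length at least $\eta$ inside the ball. Lemma~\ref{lem:length} gives $\nu(\sigma)=\tO(\lambda+\lambda^{1/d}m_\sigma^{1-1/d})$. By~\eqref{eq:nu}, the cubes with $m_\sigma\le\lambda$ contribute $\tO(\lambda^{\alpha-1}n)$. The others contribute
\[
\tO\Bigl(\lambda^{\alpha/d}\sum_\sigma m_\sigma^{\alpha(1-1/d)}\Bigr)=\tO\bigl(\lambda^{\alpha/d}n^{\alpha(1-1/d)}\bigr)=\tO(M^\alpha).
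\]

For the third, the marks with $\nu(v)\le\lambda$ contribute $O(\lambda^{\alpha-1}n)$. A cube with $\nu(\sigma)>\lambda$ contains $\tO(\nu(\sigma))$ marks, which contribute $\tO(\nu(\sigma)^\alpha)$.
\end{proof}

Taking $\alpha=2$ gives $F=\tO(M^2)$ for all $d\ge2$. For $d\ge3$, Corollary~\ref{cor:F} then gives only $n^{1/3}M^{4/3}$. That bound charges all $n$ edges at the rate of the densest cube, although few edges can lie in dense cubes. The weights remove this loss.

\begin{lemma}\label{lem:low}
For $\lambda$-low-density curves and $d\ge3$, there is a decider with expected running time $\tO(M^{5/3})$.
\end{lemma}
\begin{proof}
Let $D=\lceil M^{1/3}\rceil$. For a short edge $e$ with last mark $v$, put $\rho(e)=\lambda+\nu(v)$. For a long edge, put $\rho(e)=\lambda$. Declare $e$ light if $\rho(e)<D$, and otherwise set $u(e)=\sqrt{D\rho(e)}\ge D$. These values can be computed in $\tO(n)$ time.

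Let $A=\sqrt D\,M^{3/2}=O(M^{5/3})$. By Lemma~\ref{lem:moments} with $\alpha=3/2$, each of
\[
n\sqrt{D\lambda},\qquad\sqrt D\sum_\sigma\nu(\sigma)^{3/2},\qquad\sum_e\sqrt{D\rho(e)}
\]
is $\tO(A)$. We bound the four terms of Theorem~\ref{thm:decider}.

\emph{Contacts.} We have $F/D=\tO(M^{5/3})$.

\emph{Unpaid pairs.} Light edges exist only if $\lambda<D$. By~\eqref{eq:long}, $\tO(\lambda n)$ partner pairs have a long member, and $\lambda n\le n\sqrt{D\lambda}$. A light short edge $e$ has at most $\rho(e)\le\sqrt{D\rho(e)}$ short partners. Hence $F_0=\tO(A)$.

\emph{Weights.} The edges of weight at most $\sqrt{2D\lambda}$ contribute $\tO(A)$. Any other edge $f$ gets its weight from a short partner whose last mark lies in a cube $\sigma$ with $\nu(\sigma)>\lambda$. Then $w(f)\le\sqrt{2D\nu(\sigma)}$, and we charge $f$ to $\sigma$. A cube is charged by at most $\nu(\sigma)$ short edges and, by~\eqref{eq:long}, by $\tO(\lambda)$ long ones. The total is $\tO(\sqrt D\sum_\sigma\nu(\sigma)^{3/2})=\tO(A)$.

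\emph{Cuts.} For a short edge, $D\,r(e)/u(e)=\tO(\sqrt{D\rho(e)})$ by~\eqref{eq:nu}. For a long edge with last mark $v$, it is $\tO(\sqrt{D/\lambda}\,(\lambda+\nu(v)))$. Each cube contains $\tO(\lambda)$ such marks. So the long edges contribute $\tO(\sqrt{D\lambda}\,(n+\sum_\sigma\nu(\sigma)))=\tO(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:F} and Lemma~\ref{lem:packed} give a decider for $c$-packed curves with the claimed time. For low-density curves in the plane, use Corollary~\ref{cor:F} with $F=\tO(M^2)=\tO(\lambda n)$. For $d\ge3$, use Lemma~\ref{lem:low}. The value of $\lambda$ need not be known. The answer is correct for every choice of parameters, so we can run all powers of two in parallel and stop when one run ends.

An $O(n)$-approximation of the distance can be computed in $O(n\log^3n)$ time for the continuous distance~\cite{HKOS}, and in $O(n\log n)$ time for the discrete one~\cite{BM}. If it is zero, we return zero. Otherwise it gives a geometric sequence of $O(\eps^{-1}\log n)$ thresholds, with ratio $1+\eps/8$, where the decider with parameter $\eps/2$ must answer \textsc{No} on the first and \textsc{Yes} on the last. Binary search finds consecutive thresholds $\Delta'<\Delta$ with answers \textsc{No} and \textsc{Yes}. The distance lies in $(\Delta',(3+\eps/2)\Delta]$. We return the upper end, which is at most $(3+\eps/2)(1+\eps/8)\le3+\eps$ times the distance.
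\end{proof}

\section{Conclusion}
At ratio $3+\eps$, a pair of low-density curves in dimension $d\ge3$ can be handled as fast as the best known algorithm handles arbitrary curves with $M$ vertices. A $c$-packed pair can be handled as fast as $n/c$ arbitrary pairs of size $c$. We leave open whether $M^{5/3}$ can be lowered to $M^{3/2}$, which would be near-linear time for constant density in $\bR^3$. We also leave open whether it suffices for one of the two curves to be realistic.

\appendix
\section{Map matching}\label{app:map}

Given a curve $P$ and a graph $G$ drawn with straight edges, which may intersect, map matching asks for the minimum of $\fd(P,Q)$ over all walks $Q$ in $G$. Here $n$ is the total size of $P$ and $G$. Our reduction is a geometric version of the three-layer construction for string matching in graphs by Equi, Grossi, Mäkinen and Tomescu~\cite{EGMT}.

\begin{theorem}\label{thm:map}
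Fix $d\ge3$, $\alpha\ge1$ and $\delta>0$. Under OVH, no algorithm $\alpha$-approximates map matching in time $O(M^{2-\delta})$ for a $\lambda$-low-density curve and a connected undirected $\lambda$-low-density graph. This holds even for constant $\lambda$.
\end{theorem}
\begin{proof}
Let $p_1,\dots,p_N$ and $q_1,\dots,q_N$ be vectors in $\{0,1\}^b$, with $b=O(\log N)$. Let $1\le\lambda\le N$.

\emph{The template.} We draw the following paths in the plane of the first two coordinates.
\begin{itemize}
\item The \emph{base} runs from $s=(0,0)$ to $t=(4b+4,0)$.
\item For $1\le i\le b$, \emph{detour $i$} visits $(4i,0)$, $(4i,1)$, $(4i+2,1)$, $(4i+2,0)$.
\item The \emph{return path} visits $t$, $(4b+4,-1)$, $(0,-1)$, $s$.
\item The \emph{start} joins $(-1,0)$ to $s$, and the \emph{end} joins $t$ to $(4b+5,0)$.
\end{itemize}
Let $L=\lceil(N/\lambda)^{1/(d-1)}\rceil$, and scale the template by $Z=\Theta(L)$, with a constant that is large in terms of $\alpha$ and $d$. The \emph{shifts} are the vectors $(i,i,z)$ with $i\in\{0,\dots,L\}$ and $z\in\{0,\dots,L\}^{d-2}$. As in Lemma~\ref{lem:lift}, choose shifts $g_0,\dots,g_{N+1}$ such that consecutive ones are $O(1)$ apart and each is used $O(\lambda)$ times.

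\emph{The curve.} It follows the start and then makes $N$ rounds. Round $k$ goes from $s$ to $t$ and takes detour $i$ exactly when $p_k[i]=1$. After each round but the last it takes the return path, and after the last it takes the end. Round $k$ is translated by $g_k$, and the curve moves to the next shift at $s$.

\emph{The graph.} It consists of $N+2$ vertex-disjoint copies of parts of the template, where copy $j$ is translated by $g_j$. Copy $0$ has everything except the end. Copy $N+1$ has everything except the start. For $1\le j\le N$, copy $j$ has the base and the detours $i$ with $q_j[i]=0$. An \emph{$s$-connector} is a path through the points $s$ of copies $0,\dots,N$. A \emph{$t$-connector} is a path through the points $t$ of copies $1,\dots,N+1$.

\emph{Size and density.} Subdivide all segments evenly into edges of length at most $1$. A unit ball meets translates of only $O(1)$ template segments. For each of them it meets $O(1)$ distinct translates, because the segments are parallel to one of the first two axes. So both inputs are $O(\lambda)$-low-density. Their size is $n=O(NbL)=\tO(N^{3/2})$, and $M=O(Nb)$.

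\emph{The gap.} Suppose that $p_k$ and $q_j$ are orthogonal. Follow the rounds before $k$ in copy $0$, round $k$ in copy $j$, and the rest in copy $N+1$. This walk is at Fréchet distance $O(L)$ from the curve.

Conversely, suppose that some walk is at distance at most $Z/10$. It must begin in copy $0$ and finish in copy $N+1$. Consider its part from the last visit to the $s$-connector that precedes its first visit to the $t$-connector, up to that first visit. This part lies in a single copy $j$ with $1\le j\le N$. The matched part of the curve begins near $s$ and ends near $t$. It stays near copy $j$, so it cannot traverse the return path. It therefore contains all detours of some round $k$. The middle of detour $i$ is at distance at least $Z-O(L)$ from copy $j$, unless that copy contains detour $i$. Hence $p_k[i]=1$ implies $q_j[i]=0$, and the two vectors are orthogonal.

By the choice of $Z$, an $\alpha$-approximation separates the two cases. Time $O(M^{2-\delta})$ would thus solve the vector problem in time $\tO(N^{2-\delta}+N^{3/2})$, which contradicts OVH.
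\end{proof}

\end{document}
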